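\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\AAA}{\mathcal A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\at}{{\rm at}}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{A short proof of smoothness and analyticity of perturbation expansions in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasler and Herbst proved that the ground state of an atom in non-relativistic qed and its
energy are analytic in the coupling constant, with values in the $C^s$ functions of a second
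parameter which sets the size of the atom. We give a short self-contained proof. The
renormalization analysis is replaced by an induction over infrared cutoffs, whose step consists
of one fixed point argument and one Neumann series. Our radius of analyticity does not depend
on $s$. Hence, for an ultraviolet cutoff on the Rydberg scale, the ground state energy is a
$C^\infty$ function of the fine structure constant on a fixed interval $[0,\alpha_0)$.
\end{abstract}

\section{Introduction}

In non-relativistic quantum electrodynamics (qed) the ground state energy of an atom is the
endpoint of the continuous spectrum, so its dependence on the fine structure constant $\alpha$
is not covered by regular perturbation theory. For an ultraviolet cutoff on the Rydberg scale,
Bach, Fr\"ohlich, and Pizzo \cite{BFP06,BFP09} constructed asymptotic expansions whose
coefficients were allowed to be mildly singular at $\alpha=0$. Griesemer and Hasler \cite{GH09}
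proved analyticity in the coupling constant for infrared regular models. Hasler and Herbst
treated the minimally coupled atom without infrared regularization. They wrote its Hamiltonian
in terms of $g=\alpha^{3/2}$ and $\beta=\alpha$, and proved analyticity in $g$ \cite{HH-conv}
and then differentiability in $\beta$ to any finite order \cite{HH-smooth}. This excludes
logarithmic terms in the expansion.

In this paper we give a new proof of the main theorem of \cite{HH-smooth}. The original proof
uses operator theoretic renormalization \cite{BFS98,BCFS03} and builds on
\cite{HH-spin,HH-conv}. It represents effective Hamiltonians by infinite sequences of integral
kernels, and follows the $\beta$-derivatives of these kernels through Feshbach maps, Wick
ordering, and changes of the spectral parameter. None of these objects appears below, and we
use no result of those papers. We also obtain somewhat more: the disc of admissible $g$ is the
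same for all orders of differentiation, and the derivatives obey bounds of Gevrey type.

We now describe the method and its sources. We remove an infrared cutoff one momentum shell at
a time. This is the multiscale method of Pizzo \cite{P03}, which was applied to atoms in
\cite{BFP06,BFP09,BBP17}. The work closest to ours is that of Bach, Ballesteros, K\"onenberg,
and Menrath \cite{BBKM17}. They showed, for the spin-boson model with real coupling, that a
symmetry makes this method converge without infrared regularization; Reker \cite{R18} extended
this to resonances. Ballesteros, Deckert, and H\"anle \cite{BDH19} used the method to prove
analyticity in the spin-boson model with infrared regularization. Two further ideas are due to
Hasler and Herbst: rotation invariance eliminates the one-photon terms \cite{HH-conv}, and each
$\beta$-derivative can be paid for with a fraction of the exponential decay of the atom
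\cite{HH-smooth}.

Our proof is short for two reasons. First, the induction takes place in a Banach space of
functions of $(g,\beta)$, whose norm already contains the derivatives. Thus no resolvent,
eigenvector, or eigenvalue has to be differentiated. Second, instead of resolvent estimates on
regions of the complex plane we carry along a single inverse operator. We measure it with a
weight that shrinks from one scale to the next, and this one gain gives both the stability of
the inverse and the convergence of the eigenvectors.

\section{Model and Statement of Results}

Let $\FF$ be the bosonic Fock space over $\hh:=L^2(\R^3\times\Z_2)$, with vacuum $\Omega$,
creation and annihilation operators $a^*(f)$ and $a(f)$, and field energy $H_f:=d\Gamma(|k|)$.
Inner products are linear in the second argument. We fix an ultraviolet cutoff $\Lambda>0$ and
measurable polarization vectors $\varepsilon(k,1),\varepsilon(k,2)$, which together with $k/|k|$
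form an orthonormal basis of $\R^3$. The vector potential at $y\in\R^3$ is, componentwise,
$$
A(y):=a^*(f_y)+a(f_y),\qquad
f_y(k,\lambda):=\frac{1_{|k|\le\Lambda}}{\sqrt{2|k|}}\,\varepsilon(k,\lambda)\,e^{-ik\cdot y}.
$$
Let $\HH_\at$ be the space of functions in $L^2(\R^{3N})$ which are antisymmetric in the electron
coordinates $x=(x_1,\dots,x_N)$. Put $p_j:=-i\nabla_{x_j}$ and $H_\at:=-\Delta+V$, where
$V$ is a real function. For $g\in\C$ and $\beta\in\R$ we study the operator
\begin{align}
H_{g,\beta}&:=\ :\sum_{j=1}^N\big(p_j+gA(\beta x_j)\big)^2:+\,V+H_f \nonumber\\
&\phantom{:}=H_\at+H_f+\sum_{j=1}^N\big\{2gA(\beta x_j)\cdot p_j+g^2:A(\beta x_j)^2:\big\}
\label{eq:H}
\end{align}
in $\HH:=\HH_\at\otimes\FF$ with domain $\DD:=D(-\Delta+H_f)$. The colons denote Wick ordering.
Our assumptions are those of \cite{HH-smooth}.

\vspace{0.4cm}
\noindent{\bf Hypothesis (H)}
\begin{itemize}
\item[(i)] Permutations and simultaneous rotations of $x_1,\dots,x_N$ leave $V$ unchanged.
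\item[(ii)] $V$ is $\Delta$-bounded with relative bound zero.
\item[(iii)] The bottom $E_\at$ of the spectrum of $H_\at$ is an isolated simple eigenvalue.
\end{itemize}

We write $D_r:=\{z\in\C:|z|<r\}$. For a Banach space $\mathcal E$, let $C_B^s(\R;\mathcal E)$ be the
space of $s$ times continuously differentiable functions for which
$\|u\|_{C^s}:=\max_{l\le s}\sup_\beta\|\partial_\beta^l u(\beta)\|$ is finite.

\begin{theorem}\label{thm:main}
Assume Hypothesis (H). There are positive constants $g_0$ and $C$ such that, for $g\in D_{g_0}$ and
$\beta\in\R$, the operator $H_{g,\beta}$ has an eigenvalue $E_\beta(g)$ with a one-dimensional
eigenspace, an eigenvector $\psi_\beta(g)$, and an eigenprojection $P_\beta(g)$, for which the
following holds for every $s\in\N_0$.
\begin{itemize}
\item[(i)] $P_\beta(g)^*=P_\beta(\overline g)$, and $E_\beta(g)=\inf\sigma(H_{g,\beta})$ if $g$ is real.
\item[(ii)] The maps $g\mapsto E_{(\cdot)}(g)$, $g\mapsto\psi_{(\cdot)}(g)$, and $g\mapsto P_{(\cdot)}(g)$
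are analytic from $D_{g_0}$ to $C_B^s(\R)$, $C_B^s(\R;\HH)$, and $C_B^s(\R;\mathcal B(\HH))$, respectively.
\item[(iii)] For all $g\in D_{g_0}$,
$$
\|E_{(\cdot)}(g)\|_{C^s}+\|\psi_{(\cdot)}(g)\|_{C^s}+\|P_{(\cdot)}(g)\|_{C^s}\le C^{s+1}(s!)^2 .
$$
\end{itemize}
\end{theorem}

This contains Theorem 1 of \cite{HH-smooth}, where $g_0$ depends on $s$. For real $g$ the
simplicity of the eigenvalue was known; see \cite{HH-uniq} and the references there.
Setting $g=\alpha^{3/2}$ and $\beta=\alpha$ gives the next statement, which was proved in
\cite{HH-smooth} with $s$ derivatives on an interval depending on $s$.

\begin{corollary}\label{cor:alpha}
Assume Hypothesis (H) and let $\alpha_0:=g_0^{2/3}$. For $\alpha\in[0,\alpha_0)$ the ground state energy
of $H_{\alpha^{3/2},\alpha}$ is a $C^\infty$ function of $\alpha$, and the ground state
$\psi_\alpha(\alpha^{3/2})$ is a $C^\infty$ function of $\alpha^{1/2}$.
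\end{corollary}

\section{Outline of the Proof}

Let $H_n$ be the Hamiltonian in which photons with $|k|<\sigma_n=\rho^n$ do not interact. We
construct an eigenvalue $E_n$ of $H_n$, an eigenvector $\psi_n$, the associated projection $P_n$,
and the inverse $K_n=(H_n-E_n+\sigma_nP_n)^{-1}$. The perturbation $W_n=H_{n+1}-H_n$ has size
$g\sigma_n$, while $K_n$ has size $\sigma_n^{-1}$. So every step is a small perturbation, but the
steps do not obviously become smaller as $n$ grows.

We measure $K_n$ with a weight $L_n$ which dominates $W_n$ and loses a factor $\rho^{1/2}$ at each
step. The part of $K_{n+1}$ inherited from the range of $1-P_n$ therefore contracts, and the part
coming from the range of $P_n$ is explicit. By rotation invariance the vectors $W_m\psi_n$, $m\ge n$,
lie almost entirely in the range of $1-P_n$. They share the contraction, and so
$\psi_{n+1}-\psi_n$ decays geometrically.

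Sections \ref{sec:sym}--\ref{sec:cut} contain the symmetry argument, the function spaces, and the
basic estimates. The induction is in Section \ref{sec:ind}, and the limit is taken in Section
\ref{sec:main}. We assume Hypothesis (H) and $g_0\le1$ throughout. The letter $C$ stands for constants which
depend only on $N$, $V$, and $\Lambda$. In particular they do not depend on $n$, $s$, or $g_0$.
We fix a normalized ground state $\varphi_\at$ of $H_\at$, write $P_\at$ for the orthogonal
projection onto it, and put $\Phi:=\varphi_\at\otimes\Omega$.

\section{Symmetries}\label{sec:sym}

The map $f\mapsto\sum_\lambda f(\cdot,\lambda)\varepsilon(\cdot,\lambda)$ identifies $\hh$ with the
space of fields $F\in L^2(\R^3;\C^3)$ satisfying $k\cdot F(k)=0$. A rotation $R\in SO(3)$ acts on
fields by $F\mapsto RF(R^{-1}\cdot)$, on $\FF$ by second quantization, and on $\HH_\at$ by rotating
all electron coordinates. Let $\UU(R)$ be the resulting unitary operator on $\HH$. Under this
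action $p_j$ and $A(\beta x_j)$ transform as vectors. This remains true if the photon momenta in $A$ are
restricted to a rotation invariant set, so all Hamiltonians below commute with $\UU(R)$. The
vector $\Phi$ is invariant, because one-dimensional representations of $SO(3)$ are trivial.
The following observation is from \cite{HH-conv}.

\begin{lemma}\label{lem:sym}
The only rotation invariant vector in $\hh$ is zero.
\end{lemma}
\begin{proof}
If $F$ is a continuous invariant field, then $F(k)$ is fixed by all rotations about $k$, so it is
parallel to $k$. Approximating by continuous fields of compact support and averaging over $SO(3)$, we
see that every invariant field in $L^2$ is parallel to $k$ almost everywhere. If it is also
orthogonal to $k$, it vanishes.
\end{proof}

\section{Banach Spaces of Vector-Valued Functions}\label{sec:ban}

Our reference operator is
$$
T:=H_\at-E_\at+P_\at+H_f .
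$$
It is self-adjoint on $\DD$, it has a bounded inverse, and $T\Phi=\Phi$. Let $\jx:=(1+|x|^2)^{1/2}$.
The next lemma is proved by the argument of Combes and Thomas \cite{CT73}.

\begin{lemma}\label{lem:CT}
There is a $\gamma>0$ such that $e^{\gamma\jx}\varphi_\at\in\HH_\at$ and
$$
\big\|(1-\Delta+H_f)\,e^{t\jx}\,T^{-1}e^{-t\jx}\big\|\le C,\qquad 0\le t\le\gamma .
$$
\end{lemma}
\begin{proof}
For $0\le t\le1$ let $H_\at(t):=(p+it\nabla\jx)^2+V$. Then $H_\at e^{-t\jx}=e^{-t\jx}H_\at(t)$ and
$\|(H_\at(t)-H_\at)(1-\Delta)^{-1}\|\le Ct$. For small $t$, the Riesz projection $P_\at(t)$ of $H_\at(t)$
for a small fixed circle about $E_\at$ therefore satisfies
$$
\|P_\at(t)-P_\at\|\le Ct,\qquad P_\at e^{-t\jx}=e^{-t\jx}P_\at(t).
$$
The last identity shows that $\varphi_\at$ is in the range of $e^{-t\jx}$. Put
$T(t):=H_\at(t)-E_\at+P_\at(t)+H_f$. Since $(1-\Delta+H_f)T^{-1}$ is bounded, we have
$\|(T(t)-T)T^{-1}\|\le Ct$. By a Neumann series, $(1-\Delta+H_f)T(t)^{-1}$ is uniformly bounded for
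small $t$. Finally, $T^{-1}e^{-t\jx}=e^{-t\jx}T(t)^{-1}$.
\end{proof}

Fix $s\in\N_0$ and define
$$
\tau:=\frac{\gamma}{s+1},\qquad \theta:=\frac{\tau}{2\Lambda},\qquad
w_l:=e^{(s-l)\tau\jx}\quad(0\le l\le s).
$$
Then $e^{\gamma\jx}\ge w_0\ge\dots\ge w_s=1$. Since $\tau|x|\le e^{\tau\jx}$, we also have
\begin{equation}\label{eq:weights}
(2\Lambda|x|)^\nu\,w_{l+\nu}\le\theta^{-\nu}w_l,\qquad l+\nu\le s .
\end{equation}
Let $\HH_l$ be the space of $u\in\HH$ with $w_lu\in\HH$, normed by $\|w_lu\|$.

\begin{definition}
Let $Y$ be the Banach space of functions $u:\R\to\HH_0$ which, for each $l\le s$, are $l$ times
continuously differentiable in $\HH_l$, and for which
$$
\|u\|_Y:=\sum_{l=0}^s\frac{\theta^l}{l!}\sup_{\beta\in\R}\|w_l\,\partial_\beta^lu(\beta)\|<\infty .
$$
Let $X$ be the Banach space of bounded analytic functions $D_{g_0}\to Y$ with the supremum norm.
Let $\AAA$ be defined like $X$, with $\C$ in place of each $\HH_l$ and without weights.
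\end{definition}

We regard elements of $X$ and $\AAA$ as functions of $(g,\beta)$. All operators below act pointwise in
$(g,\beta)$. For $u,v\in X$ we put
$$
(u,v)(g,\beta):=\langle u(\overline g,\beta),v(g,\beta)\rangle .
$$
For elements of $X$ and $\AAA$, and for operators on $X$, the symbol $\|\cdot\|$ refers to the norms
just defined.

\begin{lemma}\label{lem:leibniz}
(a) $\AAA$ is a Banach algebra with $\|1\|=1$. For $f\in\AAA$ and $u,v\in X$ we have
$\|fu\|\le\|f\|\|u\|$, $(u,v)\in\AAA$, and $\|(u,v)\|\le\|u\|\|v\|$.

(b) Let $U(\beta)$ be operators such that, whenever $l+\nu\le s$, the function
$\beta\mapsto U(\beta)\in\mathcal B(\HH_l,\HH_{l+\nu})$ is $\nu$ times strongly continuously
differentiable and its $\nu$-th derivative has norm at most $c\,\theta^{-\nu}$. Then $U$ acts on $X$ with norm at
most $ec$, and at most $c$ if $U$ does not depend on $\beta$.
\end{lemma}
\begin{proof}
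Both parts follow from the Leibniz rule. In (a) one uses that $w_l$ decreases in $l$ and that $w_l\ge1$.
In (b) the rule gives
$$
\frac{\theta^l}{l!}\|w_l\partial_\beta^l(Uu)\|\le\sum_{\nu=0}^l\frac{c}{\nu!}\,
\frac{\theta^{l-\nu}}{(l-\nu)!}\|w_{l-\nu}\partial_\beta^{l-\nu}u\| ,
$$
and we sum over $l$. Only $\nu=0$ occurs if $U$ is constant.
\end{proof}

In particular, rotations and bounded operators on $\FF$ act on $X$ with at most their usual norm. By
Lemma \ref{lem:CT} we have $\Phi\in X$ with $\|\Phi\|\le C$, and $P_\at$, $T^{-1}$, and $H_fT^{-1}$ act on
$X$ with norm at most $C$. The space $X_T:=T^{-1}X$, with norm $\|Tu\|$, will serve as the domain of
all Hamiltonians.

\section{Infrared Cutoffs}\label{sec:cut}

Let $0<\rho<1$ and $\sigma_n:=\rho^n$. The constants in this section do not depend on $\rho$. Put
$$
B_0:=\R^3,\qquad B_n:=\{|k|<\sigma_n\}\quad(1\le n<\infty),\qquad B_\infty:=\emptyset .
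$$
For $S\subset\R^3$ let $A_S$ be the vector potential with form factor $1_Sf_y$. Let $H_n$ be the
operator \eqref{eq:H} with $A_{\R^3\setminus B_n}$ in place of $A$, and let $W_n:=H_{n+1}-H_n$. Thus
$H_0=H_\at+H_f$ and $H_\infty=H_{g,\beta}$.

We factor $\HH=\HH^{(n)}\otimes\FF_n$, where $\FF_n$ is the Fock space of the photons in $B_n$, and we
write $h_n:=d\Gamma(|k|1_{B_n})$ for their energy. The operators $H_n-h_n$ and $T-h_n$ act on $\HH^{(n)}$ only.
Let $Z_n$ be the closed subspace of $X_T$ of all rotation invariant functions with no photons in $B_n$.
Then $\Phi\in Z_0\subset Z_1\subset\cdots$.

The weight mentioned in the outline is
$$
L_n:=\mu_nT,\qquad \mu_n:=\Big(\sigma_n\,\frac{h_n+\sigma_n}{h_n+1}\Big)^{1/2}.
$$
For $h\ge0$ and $0<\sigma\le1$, the quotient $(h+\sigma)/(h+1)$ lies in $[\sigma,1]$ and is nondecreasing in both
variables. This gives the following inequalities between commuting operators on $\FF$:
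\begin{equation}\label{eq:mu}
\sigma_n\le\mu_n\le\sigma_n^{1/2},\qquad \mu_{n+1}\le\rho^{1/2}\mu_n,\qquad
\mu_m(h_n+1)\le h_n+\sigma_m\quad(m\ge n).
\end{equation}
Hence, for $u\in X_T$,
\begin{equation}\label{eq:L}
\|u\|\le C\|Tu\|\le C\sigma_n^{-1}\|L_nu\|,\qquad \|L_{n+1}u\|\le\rho^{1/2}\|L_nu\| .
\end{equation}
Moreover $L_0=T$, and $L_mu=\sigma_mTu$ if $u\in Z_n$ and $m\ge n$.

\begin{lemma}\label{lem:W}
(a) If $n<m\le\infty$ and $u\in X_T$, then $\|(H_m-H_n)u\|\le Cg_0\|L_nu\|$.

(b) If $n\le m<\infty$ and $u\in Z_n$, then $W_mu=u_1+u_2$, where $u_1$ and $u_2$ have exactly one and exactly two
photons in $B_n$, respectively, and $\|u_2\|\le Cg_0^2\sigma_n\sigma_m\|u\|$.
\end{lemma}
\begin{proof}
(a) Let $S:=B_n\setminus B_m$ and $S':=\R^3\setminus B_n$. With all fields evaluated at $\beta x_j$,
\begin{equation}\label{eq:diff}
H_m-H_n=\sum_{j=1}^N\big\{2gA_S\cdot p_j+2g^2A_S\cdot A_{S'}+g^2:A_S^2:\big\}.
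\end{equation}
First fix $x$. The form factor of $A_S$ satisfies $\|1_Sf_y\|\le C\sigma_n$ and
$\||k|^{-1/2}1_Sf_y\|\le C\sigma_n^{1/2}$. We apply Lemma \ref{lem:field} of Appendix A to $A_S$ with
$(B,\sigma)=(B_n,\sigma_n)$, and to $A_{S'}$, which commutes with $h_n$, with $(B,\sigma)=(\R^3,1)$.
Since $\sigma_n(h_n+\sigma_n)=\mu_n^2(h_n+1)$ and $\mu_n\le1$, we obtain for $v\in D(H_f)$
\begin{align*}
\|A_Sv\|&\le C\|(H_f+1)^{1/2}\mu_nv\|,\\
\|A_S\cdot A_{S'}v\|+\|:A_S^2:v\|&\le C\|(H_f+1)\mu_nv\| .
\end{align*}
A $\beta$-derivative multiplies one of at most two form factors by $-ik\cdot x_j$. So the $\nu$-th
derivatives of these operators obey the same bounds with an additional factor $(2\Lambda|x|)^\nu$.

Now we multiply by $w_{l+\nu}$, take the $L^2$ norm in $x$, and use \eqref{eq:weights} and
$|\nabla w_l|\le\gamma w_l$. If $U$ is the coefficient of $g$ or of $g^2$ in \eqref{eq:diff}, then for
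$v\in T^{-1}\HH_l$
$$
\|w_{l+\nu}(\partial_\beta^\nu U)v\|\le C\theta^{-\nu}\|(1-\Delta+H_f)w_l\mu_nv\|
\le C\theta^{-\nu}\|w_lL_nv\| ,
$$
where the last step is Lemma \ref{lem:CT}. By dominated convergence in $x$, these derivatives exist in the strong
sense and are continuous. Thus Lemma \ref{lem:leibniz}(b) applies to $UL_n^{-1}$.

(b) Let $A^+$ denote the creation part of $A$, and now let $S:=B_m\setminus B_{m+1}$. Since $u$ has no photons in
$B_n$, we have $W_mu=u_1+u_2$ with
$$
u_1=2g\sum_jA_S^+\cdot\big(p_j+gA_{\R^3\setminus B_n}\big)u,\qquad
u_2=g^2\sum_jA_S^+\cdot\big(2A^+_{B_n\setminus B_m}+A_S^+\big)u .
$$
The two form factors in $u_2$ are supported in $B_n$ and have norms at most $C\sigma_m$ and $C\sigma_n$.
On vectors $v$ without photons in $B_n$, such form factors satisfy
$\|a^*(f)a^*(f')v\|\le\sqrt2\,\|f\|\|f'\|\|v\|$. The $\beta$-derivatives are handled as in (a).
\end{proof}

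Suppose that $\psi,\psi'\in X$ have no photons in $B_n$. We then regard their values as vectors in $\HH^{(n)}$
and define the operator
$$
|\psi\rangle\langle\psi'|_n:=|\psi(g,\beta)\rangle\langle\psi'(\overline g,\beta)|\otimes1_{\FF_n}.
$$
By the Leibniz rule, as in Lemma \ref{lem:leibniz}(a), its norm on $X$ is at most $\|\psi\|\|\psi'\|$.

\begin{lemma}\label{lem:P}
There are constants $\eta>0$ and $C_0\ge1$, depending only on $N$, $V$, and $\Lambda$, with the following property.
Let $\psi\in Z_n$ and $\|T(\psi-\Phi)\|\le\eta$. Then $\|(\psi,\psi)-1\|\le1/2$, so that
$$
P=P_n[\psi]:=(\psi,\psi)^{-1}|\psi\rangle\langle\psi|_n
$$
is a projection on $X$. It leaves $X_T$ invariant and commutes with rotations and with operators on $\FF_n$.
\begin{itemize}
\item[(a)] The norms of $P$, $1-P$, and $TP(h_n+1)^{-1}$ are at most $C_0$. If $\psi'$ satisfies the same
assumptions as $\psi$, then $\|P_n[\psi]-P_n[\psi']\|\le C_0\|T(\psi-\psi')\|$.
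\item[(b)] If $H_n\psi=E\psi$ with $E\in\AAA$, then $E(\overline g,\beta)=\overline{E(g,\beta)}$, the
projection $P$ commutes with $H_n$, and $(H_n-E)P=h_nP$.
\item[(c)] $\|PW_m\psi\|\le Cg_0^2\sigma_n\sigma_m$ for all $m\ge n$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $(\Phi,\Phi)=1$ and $\|\psi-\Phi\|\le C\eta$. So the bound on $(\psi,\psi)$ holds for small $\eta$, and
then $\|(\psi,\psi)^{-1}\|\le2$. Part (a) and the invariance of $X_T$ follow from the bound on
$|\psi\rangle\langle\psi'|_n$ and the identity
$$
TP=(\psi,\psi)^{-1}|T\psi\rangle\langle\psi|_n+Ph_n .
$$

(b) We have $(u,H_nv)=(H_nu,v)$ for $u,v\in X_T$, and likewise on $\HH^{(n)}$. Taking $u=v=\psi$ gives the
statement about $E$. Hence $\langle\psi(\overline g,\beta)|$ is a left eigenvector and $\psi(g,\beta)$ a right
eigenvector of $H_n-h_n$ on $\HH^{(n)}$, both with eigenvalue $E(g,\beta)$. This gives the other two statements.

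(c) Write $W_m\psi=u_1+u_2$ as in Lemma \ref{lem:W}(b). The vector $u_1$ is rotation invariant and has exactly one
photon in $B_n$. Thus at each $(g,\beta)$ we have $Pu_1=\psi\otimes f$ with a one-photon vector $f$. Since $Pu_1$ and
$\psi\ne0$ are invariant, so is $f$, and $f=0$ by Lemma \ref{lem:sym}. Therefore $PW_m\psi=Pu_2$.
\end{proof}

\section{The Induction}\label{sec:ind}

We now fix
$$
M:=8C_0,\qquad \rho:=M^{-2},
$$
and we write $\epsilon:=g_0^{1/2}$. From here on, constants $C$ may contain $M$ and $\rho$, which depend only on $N$, $V$, and
$\Lambda$.

\begin{theorem}\label{thm:ind}
Let $g_0$ be smaller than a constant which does not depend on $s$. Then there are $E_n\in\AAA$ and
$\psi_n\in Z_n$, with $E_0=E_\at$ and $\psi_0=\Phi$, such that the following holds for all $n\in\N_0$.
\begin{itemize}
\item[(a)] $H_n\psi_n=E_n\psi_n$, and if $n\ge1$, then
$$
\|T(\psi_n-\psi_{n-1})\|\le2^{3-n}\epsilon,\qquad \|E_n-E_{n-1}\|\le\epsilon\sigma_n .
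$$
In particular $\|T(\psi_n-\Phi)\|\le8\epsilon\le\eta$, so that $P_n:=P_n[\psi_n]$ is defined.
\item[(b)] $H_n-E_n+\sigma_nP_n:X_T\to X$ is a bijection, and its inverse $K_n$ satisfies $\|L_nK_n\|\le M$.
\item[(c)] $\|L_nK_nW_m\psi_n\|\le2^{-n}\epsilon\sigma_m$ for all $m\ge n$.
\end{itemize}
The functions $E_n$ and $\psi_n$ do not depend on $s$, and $E_n=E_\at$ at $g=0$.
\end{theorem}

\begin{proof}
Every smallness condition on $\epsilon$ below has the form $C\epsilon\le1$, so one choice of $g_0$ serves
for all $n$ and $s$.

For $n=0$ we have $P_0=P_\at$, $K_0=T^{-1}$, and $L_0K_0=1$. Lemma \ref{lem:W}(a) gives
$\|W_m\Phi\|\le C\epsilon^2\sigma_m$, which implies (c). Now assume (a)--(c) for $n$.

\vspace{0.3cm}
\noindent\underline{Step 1:} The inverse at the next scale, before adding $W_n$.

Let $\Pi$ be the projection onto the vectors with no photons in $B_n\setminus B_{n+1}$, and let
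$Q:=P_{n+1}[\psi_n]=P_n\Pi$. By Lemma \ref{lem:P}(b), the operator $H_n-E_n+\sigma_{n+1}Q$ commutes with $P_n$.
On the range of $1-P_n$ it agrees with $K_n^{-1}$. On the range of $P_n$ it agrees with $h_n+\sigma_{n+1}\Pi$, and
$$
h_n+\sigma_{n+1}\Pi\ge\max(h_n,\sigma_{n+1})\ge\tfrac12(h_n+\sigma_{n+1}),
$$
because a photon in $B_n\setminus B_{n+1}$ has energy at least $\sigma_{n+1}$. So it is a bijection $X_T\to X$ with inverse
$$
K':=K_n(1-P_n)+P_n(h_n+\sigma_{n+1}\Pi)^{-1}.
$$
We estimate the first term by (b) and \eqref{eq:L}. We estimate the second by Lemma \ref{lem:P}(a) and the last inequality
in \eqref{eq:mu}. This gives
\begin{equation}\label{eq:Kprime}
\|L_{n+1}K'\|\le\rho^{1/2}MC_0+2C_0\le\frac M2,\qquad
\|L_nK'\|\le MC_0+\frac{2C_0}{\rho}\le C .
\end{equation}
Since $K'=K_n+(K'-K_n)P_n$, it follows from (c) and Lemma \ref{lem:P}(c) that
\begin{equation}\label{eq:source}
\|L_nK'W_m\psi_n\|\le2^{-n}\epsilon\sigma_m+C\epsilon^4\sigma_n\sigma_m\le2^{1-n}\epsilon\sigma_m,\qquad m\ge n .
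\end{equation}

\vspace{0.3cm}
\noindent\underline{Step 2:} Property (a) for $n+1$.

On the complete metric space $\mathcal C:=\{\chi\in Z_{n+1}:\|L_n\chi\|\le2^{2-n}\epsilon\sigma_n\}$, with distance
$\|L_n(\chi-\chi')\|$, define
$$
\delta(\chi):=\frac{(\psi_n,W_n\chi)}{(\psi_n,\psi_n)},\qquad
F(\chi):=-K'\big(W_n-\delta(\chi)\big)(\psi_n+\chi).
$$
The operators $W_n$ and $K'$ commute with rotations and with the projection onto the vacuum of $\FF_{n+1}$. Hence $F$ takes
values in $Z_{n+1}$. The map $\delta$ is linear, and by Lemma \ref{lem:W}(a) and \eqref{eq:L} we have on $\mathcal C$
\begin{equation}\label{eq:small}
\|T\chi\|\le2^{2-n}\epsilon,\qquad \|\delta(\chi)\|\le C\epsilon^2\|L_n\chi\|\le C\epsilon^3\sigma_n .
\end{equation}
For $\chi,\chi'\in\mathcal C$ and $\zeta:=\chi-\chi'$,
$$
F(\chi)-F(\chi')=-K'\big[W_n\zeta-\delta(\zeta)(\psi_n+\chi)-\delta(\chi')\zeta\big].
$$
Each of the three terms in the bracket has norm at most $C\epsilon^2\|L_n\zeta\|$; for the last one we use \eqref{eq:L} and
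\eqref{eq:small}. By \eqref{eq:Kprime}, $F$ has Lipschitz constant $C\epsilon^2\le1/2$. By \eqref{eq:source} with $m=n$,
the norm $\|L_nF(0)\|$ is at most half the radius of $\mathcal C$. Thus $F$ has a unique fixed point $\chi\in\mathcal C$.

Put $\delta:=\delta(\chi)$, $E_{n+1}:=E_n+\delta$, and $\psi_{n+1}:=\psi_n+\chi$. Applying $H_n-E_n+\sigma_{n+1}Q$ to the
equation $\chi=F(\chi)$, we find
\begin{equation}\label{eq:eigen}
(H_n-E_n+W_n-\delta)\psi_{n+1}=-\sigma_{n+1}Q\chi .
\end{equation}
We pair this with $\psi_n$. The term $H_n-E_n$ drops out, and $(\psi_n,W_n\psi_n)=0$ by Lemma \ref{lem:W}(b). By the
definition of $\delta$, what remains is
$$
-\delta\,(\psi_n,\chi)=-\sigma_{n+1}(\psi_n,\chi).
$$
By \eqref{eq:small} we have $\|\delta\|\le\epsilon\sigma_{n+1}<\sigma_{n+1}$, so $(\psi_n,\chi)=0$. Since $\chi$ has no photons
in $B_{n+1}$, this means $Q\chi=0$. Now \eqref{eq:eigen} reads $H_{n+1}\psi_{n+1}=E_{n+1}\psi_{n+1}$, and the bounds in (a)
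follow from \eqref{eq:small}.

\vspace{0.3cm}
\noindent\underline{Step 3:} Property (b) for $n+1$.

We have $H_{n+1}-E_{n+1}+\sigma_{n+1}P_{n+1}=(K')^{-1}+J$, where
$$
J:=W_n-\delta+\sigma_{n+1}(P_{n+1}-Q).
$$
Lemma \ref{lem:P}(a) gives $\|P_{n+1}-Q\|\le C_0\|T\chi\|\le C\epsilon$. Together with Lemma \ref{lem:W}(a), \eqref{eq:L}, and
\eqref{eq:small}, this yields
\begin{equation}\label{eq:J}
\|Ju\|\le C\epsilon\|L_nu\|,\qquad u\in X_T .
\end{equation}
Thus $\|JK'\|\le1/2$ by \eqref{eq:Kprime}. The inverse $K_{n+1}=K'(1+JK')^{-1}$ exists, and
$\|L_{n+1}K_{n+1}\|\le2\|L_{n+1}K'\|\le M$.

\vspace{0.3cm}
\noindent\underline{Step 4:} Property (c) for $n+1$.

Let $m\ge n+1$. From $K_{n+1}=K'-K_{n+1}JK'$ and \eqref{eq:L}, \eqref{eq:J}, \eqref{eq:source} we get
$$
\|L_{n+1}K_{n+1}W_m\psi_n\|\le(\rho^{1/2}+C\epsilon)\,\|L_nK'W_m\psi_n\|
\le(\rho^{1/2}+C\epsilon)\,2^{1-n}\epsilon\sigma_m .
$$
Since $\chi\in Z_{n+1}$, we have $L_m\chi=\sigma_mT\chi$. So Step 3, Lemma \ref{lem:W}(a), and \eqref{eq:small} give
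$$
\|L_{n+1}K_{n+1}W_m\chi\|\le C\epsilon^2\sigma_m\|T\chi\|\le C\epsilon^2\,2^{-n}\epsilon\sigma_m .
$$
As $\rho^{1/2}\le1/8$, the sum of these two bounds is at most
$(\frac14+C\epsilon)2^{-n}\epsilon\sigma_m\le2^{-n-1}\epsilon\sigma_m$. This closes the induction.

\vspace{0.3cm}
At $g=0$ we have $W_n=0$ and hence $\delta=0$, so $E_n=E_\at$ there. Finally, the norm of $X$ for any $s$ dominates
the norm for $s=0$. Suppose that $E_n$ and $\psi_n$ are the same for $s$ as for $0$. Then $\mathcal C$ and $F$ for $s$ are
restrictions of $\mathcal C$ and $F$ for $0$, so the two fixed points coincide. By induction, $E_n$ and $\psi_n$ do not depend on $s$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\noindent{\it Proof of Theorem \ref{thm:main}.}
By Theorem \ref{thm:ind}(a), for every $s$ the limits $E:=\lim E_n$ in $\AAA$ and $\psi:=\lim\psi_n$ in $X_T$ exist. They
do not depend on $s$, their norms are at most $C$, and $\|(\psi,\psi)-1\|\le1/2$. In particular $\psi$ vanishes nowhere.
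By Lemma \ref{lem:W}(a) and \eqref{eq:mu},
\begin{equation}\label{eq:conv}
\|(H_\infty-H_n)u\|\le Cg_0\|L_nu\|\le C\sigma_n^{1/2}\|Tu\|,\qquad u\in X_T ,
\end{equation}
and therefore $H_\infty\psi=E\psi$. We set $E_\beta(g):=E(g,\beta)$, $\psi_\beta(g):=\psi(g,\beta)$, and
$$
P_\beta(g):=\frac{|\psi_\beta(g)\rangle\langle\psi_\beta(\overline g)|}{\langle\psi_\beta(\overline g),\psi_\beta(g)\rangle}.
$$
This is a rank one projection with $P_\beta(g)^*=P_\beta(\overline g)$. It commutes with $H_{g,\beta}$, because
$E_\beta(\overline g)=\overline{E_\beta(g)}$ by Lemma \ref{lem:P}(b).

Statement (ii) follows from the definition of $\AAA$ and $X$ and the Leibniz rule. For $l\le s$ they also bound the $l$-th
$\beta$-derivatives of all three functions by $C\,l!\,\theta^{-l}$. Since $\theta^{-1}=2\Lambda(s+1)/\gamma$ and
$(s+1)^s\le e^{s+1}s!$, we obtain (iii).

It remains to locate the eigenvalue and to show that it is simple. For this we take $s=0$. Then $X$ carries the plain
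supremum norm and contains all constant functions, so \eqref{eq:conv} holds at each $(g,\beta)$ for $u\in\DD$. Fix $\beta$ and let
$G_n(g):\DD\to\HH$ be the value of $H_n-E_n+\sigma_nP_n$ at $(g,\beta)$. By Theorem \ref{thm:ind}(b), every $v\in\HH$ has a
preimage $u$ with $\|L_nu\|\le M\|v\|$. Since $G_n(\overline g)$ is surjective and $G_n(\overline g)\subset G_n(g)^*$, the
operator $G_n(g)$ is also injective. Hence
\begin{equation}\label{eq:pointwise}
\|L_nu\|\le M\|G_n(g)u\|,\qquad u\in\DD .
\end{equation}

Let $g$ be real. By Lemma \ref{lem:W}(a) and the Kato--Rellich theorem, $H_{g,\beta}$ and $G_n(g)$ are self-adjoint on $\DD$
and bounded below if $g_0$ is small. The operator $G_n(g)T^{-1}$ is norm continuous in $g$, so $\inf\sigma(G_n(g))$ is a continuous
function on $(-g_0,g_0)$. This function never vanishes, since $G_n(g)$ is boundedly invertible, and
$G_n(0)=H_0-E_\at+\sigma_nP_n\ge0$. Therefore $G_n(g)\ge0$ on the whole interval. As $P_n$ is an orthogonal projection for real $g$,
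we conclude that $H_n\ge E_n-\sigma_n$. Letting $n\to\infty$ and using \eqref{eq:conv}, we get $H_{g,\beta}\ge E_\beta(g)$. This
proves (i).

Finally, let $g\in D_{g_0}$ be arbitrary, and suppose that $H_{g,\beta}u=E_\beta(g)u$ and $P_\beta(g)u=0$. Then
$$
G_n(g)u=(E-E_n)u-(H_\infty-H_n)u+\sigma_nP_nu,\qquad |E-E_n|\le\epsilon\sigma_n .
$$
By \eqref{eq:pointwise}, \eqref{eq:conv}, and \eqref{eq:L} we have $\|L_nu\|\le C\epsilon\|L_nu\|+M\sigma_n\|P_nu\|$. For small
$g_0$ this gives $\|Tu\|\le2M\|P_nu\|$. The $P_n$ are uniformly bounded, and they converge to $P_\beta(g)$ on the dense set
of vectors which have no photons in some $B_m$. Thus $P_nu\to0$, and so $u=0$. Hence the eigenspace is the range of $P_\beta(g)$.
\qed

\vspace{0.4cm}
\noindent{\it Proof of Corollary \ref{cor:alpha}.}
By Theorem \ref{thm:main}(ii), the functions $E_\beta(g)$ and $\psi_\beta(g)$ are jointly smooth on $D_{g_0}\times\R$. This gives the claim
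for $\psi_\alpha(\alpha^{3/2})$. Conjugation with $\Gamma(-1)$ turns $H_{g,\beta}$ into $H_{-g,\beta}$. So $E_\beta(g)$ is even for real
$g$ by Theorem \ref{thm:main}(i), and for all $g$ by analyticity. It is therefore a smooth function of $(g^2,\beta)=(\alpha^3,\alpha)$.
\qed

\section*{Appendix A: Elementary Estimates}

We record the standard bounds on field operators in the form used in Lemma \ref{lem:W}. The symbol $a^\#$ stands for $a$ or $a^*$.

\begin{lemma}\label{lem:field}
Let $B\subset\R^3$ be measurable, $h:=d\Gamma(|k|1_B)$, and $\sigma>0$. For $f\in\hh$ put
$\|f\|_\sigma:=\||k|^{-1/2}f\|+\sigma^{-1/2}\|f\|$. If $f$ and $f'$ are supported in $B$, then, with a numerical constant $c$,
\begin{align*}
\|a^\#(f)v\|&\le\|f\|_\sigma\|(h+\sigma)^{1/2}v\|,\\
\|a^\#(f)a^\#(f')v\|&\le c\,\|f\|_\sigma\|f'\|_\sigma\|(h+\sigma)v\| .
\end{align*}
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives
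\begin{align*}
\|a(f)v\|&\le\||k|^{-1/2}f\|\,\|h^{1/2}v\|,\\
\|a(f)a(f')v\|&\le\||k|^{-1/2}f\|\,\||k|^{-1/2}f'\|\,\|hv\| .
\end{align*}
The commutation relation $a(f)a^*(f')=a^*(f')a(f)+\langle f,f'\rangle$ implies $\|a^*(f)v\|\le\|a(f)v\|+\|f\|\|v\|$. Using these two facts, we
bound each product by finitely many terms in which every operator has either become an annihilation operator or been replaced by
the norm of its argument. In the second case we use $1\le\sigma^{-1/2}(h+\sigma)^{1/2}$.
\end{proof}

\end{document}
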